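\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\B}{\mathcal{B}}

\title{Non-Uniform $k$-Center with Three Types of Radii\\ without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Non-Uniform $k$-Center problem asks for the smallest factor by which balls of prescribed radii must be dilated so that they can cover a metric space. Jia, Rohwedder, Sheth, and Svensson showed that an $\alpha$-approximation for $t-1$ radii with outliers gives a $(2\alpha+2)$-approximation for $t$ radii. From a 10-approximation for two radii with outliers, which runs one ellipsoid method inside another, they deduced a 22-approximation for three radii.

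We give short, self-contained proofs of all three statements, with the better factors $\alpha+2$, $6$, and $8$. No linear program is used. The main tool is a lemma with a one-paragraph proof: if greedy clustering is repeated with priorities updated by the perceptron rule, then for every set of points, some round moves at least as much weight into the set as out of it.
\end{abstract}

\section{Introduction}

In the $k$-Center problem, a metric space has to be covered by $k$ equal balls that are as small as possible. Chakrabarty, Goyal, and Krishnaswamy~\cite{CGK} proposed a version in which the balls have several sizes, as happens when demand is served by vehicles of different speeds.

\begin{definition}[$t$-Non-Uniform $k$-Center ($t$-NU$k$C)]
We are given a finite metric space $(X,d)$, radii $r_1\ge\dots\ge r_t\ge0$, and integers $k_1,\dots,k_t\ge0$. A solution of \emph{dilation} $\alpha$ covers $X$ using, for each $i$, at most $k_i$ balls of radius $\alpha r_i$ with centers in $X$. The dilation is to be minimized.
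\end{definition}

\begin{definition}[Robust $t$-NU$k$C]
Here the input also contains an integer $m$, and it suffices that the balls cover at least $m$ points.
\end{definition}

It was conjectured in~\cite{CGK}, and proved there for $t=2$, that $t$-NU$k$C has a constant-factor approximation for each fixed $t$. Chakrabarty and Negahbani~\cite{CN21} found a 10-approximation for Robust 2-NU$k$C. Jia, Rohwedder, Sheth, and Svensson~\cite{JRSS} then turned any $\alpha$-approximation for Robust $(t-1)$-NU$k$C into a $(2\alpha+2)$-approximation for $t$-NU$k$C, which settled $t=3$ with factor 22. We prove their reduction in a stronger form.

\begin{theorem}\label{thm:reduction}
Let $t\ge2$ and $\alpha\ge1$. Any $\alpha$-approximation for Robust $(t-1)$-NU$k$C yields an $(\alpha+2)$-approximation for $t$-NU$k$C.
\end{theorem}

We also give an elementary 6-approximation for Robust 2-NU$k$C, and hence an 8-approximation for 3-NU$k$C. The proofs invoke no outside result.

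\paragraph*{Previous work and the present approach.}
The reduction of~\cite{JRSS} takes a maximal set $L$ of points at pairwise distance more than $2r_t$, and observes that a smallest ball covers at most one of them. We keep this idea. Their proof goes on to delete the points outside $L$, so it has to move the optimal centers into $L$ and double the radii. We make the points of $L$ heavy instead. The optimal balls then stay where they are, and both the recentering argument and the factor two disappear.

That reduction was short to begin with. The larger saving is in Robust 2-NU$k$C, where the difficulty of the result for three radii lies. The algorithms of~\cite{CN21} and~\cite{JRSS} both nest two round-or-cut procedures, each driven by the ellipsoid method. Both also need a rounding lemma for the firefighter LP on trees, a separate treatment of well-separated instances, and a dynamic program on trees. Inamdar and Varadarajan~\cite{IV} reached four radii with one ellipsoid layer and a chain of greedy reductions. Recently, Inamdar, Lochet, and Panolan~\cite{ILP} obtained a constant factor for every fixed $t$. We know their result only from the account in~\cite{BP} and cannot compare proofs with it. The factors quoted in~\cite{BP} for the three statements considered here are $2\alpha+2$, $10$, and $22$.

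Our algorithm applies one lemma three times and then solves a knapsack problem. Its ingredients have the following origins.
\begin{itemize}
\item Running the greedy clustering of Hochbaum and Shmoys~\cite{HS} in order of fractional coverage is a technique of~\cite{CGK,HPST}. The inequality behind it, our~\eqref{eq:obtuse}, supplies cuts to the ellipsoid method in~\cite{CN19,CN21,JRSS}. We use it for a perceptron update, with Novikoff's analysis~\cite{Nov}. The update does not need to know whether the current clustering is a good one. This gives a single list of clusterings that serves all solutions at once (Lemma~\ref{lem:list}), which to our knowledge is new.
\item Trading the small balls for a second covering constraint, by guessing a prefix of the heaviest clusters, is due to~\cite[Section~3]{IV}. This is the earlier argument closest to ours.
\item What remains is Colorful $k$-Center with two colors. A 4-approximation~\cite{AAKZ} and a 3-approximation~\cite{JSS} are known, both using linear programs, so only the proof of Lemma~\ref{lem:two} is new. Clustering one color at a time and finishing by dynamic programming goes back to~\cite{IV,AVZ}. That route also avoids linear programs, but the parts in~\cite{AVZ} have diameter up to $30$ times the radius for two colors, which is too much for the factors 10 and 22.
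\end{itemize}

\paragraph*{Preliminaries and notation.}
Let $n=|X|\ge1$. As in~\cite{JRSS}, distinct points may be co-located, that is, at distance zero. We write $\B(v,r)$ for the set of points within distance $r$ of $v$, and $\B(C,r)=\bigcup_{v\in C}\B(v,r)$. For $w\in\mathbb{R}^X$ let $w(S)=\sum_{v\in S}w(v)$. A set is \emph{$\rho$-separated} if its points have pairwise distances greater than $\rho$. A ball of radius $r$ contains at most one point of a $2r$-separated set.

An instance is \emph{feasible} if it has a solution of dilation $1$. The optimal dilation is $0$ or one of the ratios $d(u,v)/r_i$, and we may scale the radii by each candidate in turn. So an $\alpha$-approximation amounts to a polynomial time algorithm that finds a solution of dilation $\alpha$ for every feasible instance. To \emph{guess} an object means to try all of its polynomially many values and keep any valid solution that results.

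\section{From $t$-NU$k$C to Robust $(t-1)$-NU$k$C}

This section proves Theorem~\ref{thm:reduction}. Applied to the 6-approximation of Section~\ref{sec:robust}, it has the following consequence.

\begin{theorem}\label{thm:three}
3-NU$k$C has an 8-approximation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take a feasible instance and an inclusion-maximal $2r_t$-separated set $L\subseteq X$, so that $\B(L,2r_t)=X$. Replace every point of $L$ by $n$ co-located copies, and set $m=n(|L|-k_t)$. Fewer than $n$ points lie outside $L$. Hence a family of balls covers at least $m$ points of the new space if and only if it misses at most $k_t$ points of $L$.

In a solution of dilation $1$, each ball of type $t$ covers at most one point of $L$, so the other balls miss at most $k_t$ of them. The new instance of Robust $(t-1)$-NU$k$C is therefore feasible. The given algorithm finds at most $k_i$ balls of radius $\alpha r_i$ for each $i<t$ that together miss at most $k_t$ points of $L$. Put a ball of radius $0$ on each missed point, and then add $2r_t$ to all radii. The result covers $\B(L,2r_t)=X$, with radii $\alpha r_i+2r_t\le(\alpha+2)r_i$ for $i<t$ and $2r_t$ for $i=t$.
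\end{proof}

\begin{remark}
Co-location is only a convenience. If distinct points must have positive distance, put the copies of a point at mutual distance $\varepsilon>0$, where $\varepsilon$ is at most $r_t$ and at most the least distance in $X$. This is a metric, and a ball of radius at least $r_t$ still contains all copies of a point or none. If $r_t=0$, then $L=X$, and we take $m=n-k_t$ without making copies.
\end{remark}

\section{A combinatorial algorithm for Robust 2-NU$k$C}\label{sec:robust}

We now supply the algorithm on which Theorem~\ref{thm:three} rests.

\begin{theorem}\label{thm:robust}
Robust 2-NU$k$C has a 6-approximation. More precisely, for a feasible instance one can find in polynomial time at most $k_1$ balls of radius $4r_1+2r_2$ and at most $k_2$ balls of radius $2r_2$ that cover at least $m$ points.
\end{theorem}

\paragraph*{Moving weight.}
A \emph{weighting} is a function $w\colon X\to\mathbb{Z}_{\ge0}$ with $w(X)\le n$. Given $f\colon X\to X$, moving the weight of every point $v$ to $f(v)$ produces a weighting $f_*w$, with $f_*w(C)=w(f^{-1}(C))$. If $f$ moves no point by more than $\rho$, then $f^{-1}(C)\subseteq\B(C,\rho)$, and so
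\begin{equation}\label{eq:lift}
w(\B(C,\rho))\ \ge\ f_*w(C)\qquad\text{for all }C\subseteq X.
\end{equation}
A \emph{$\rho$-clustering} is a map $\pi\colon X\to X$ that moves no point by more than $\rho$ and whose image is $\rho$-separated. The first lemma lets us move all weight onto a separated set without harming an unknown solution.

\begin{lemma}\label{lem:list}
Given a weighting $w$ and $\rho\ge0$, one can compute in polynomial time a list of $\rho$-clusterings with the following property. For every $S\subseteq X$, some $\pi$ in the list satisfies $\pi_*w(S)\ge w(S)$.
\end{lemma}

The second lemma follows from the first and handles a single radius with two demands.

\begin{lemma}\label{lem:two}
Let weightings $a,b$, integers $k,m_a,m_b$, and a radius $r$ be given. Suppose that some union $S$ of at most $k$ balls of radius $r$ satisfies $a(S)\ge m_a$ and $b(S)\ge m_b$. Then one can find in polynomial time at most $k$ balls of radius $4r$ whose union satisfies both inequalities.
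\end{lemma}

We derive the theorem first and prove the lemmas in the two subsections below.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Fix a solution of dilation $1$, and let $S_i$ be the union of its balls of type $i$. Apply Lemma~\ref{lem:list} to the all-ones weighting $\mathbf 1$, and guess a $2r_2$-clustering $\pi$ from the list such that $w=\pi_*\mathbf 1$ satisfies $w(S_1\cup S_2)\ge m$. All of $w$ lies on the $2r_2$-separated set $L=\pi(X)$, and $|L\cap S_2|\le k_2$.

Sort $L$ by non-increasing weight, and guess the longest prefix $R$ with $|R\setminus S_1|\le k_2$. Then $R\setminus S_1$ consists of the $k_2$ heaviest points of $L\setminus S_1$, or of all of them if there are fewer. Hence $w(R\setminus S_1)\ge w(S_2\setminus S_1)$, and the set $S=S_1$ satisfies
\begin{equation}\label{eq:demands}
|R\setminus S|\le k_2\qquad\text{and}\qquad w(R\cup S)\ge m .
\end{equation}
Let $a$ be the indicator function of $R$, and let $b$ equal $0$ on $R$ and $w$ elsewhere. Then~\eqref{eq:demands} says exactly that $a(S)\ge|R|-k_2$ and $b(S)\ge m-w(R)$. So Lemma~\ref{lem:two} finds at most $k_1$ balls of radius $4r_1$ whose union $S'$ also satisfies~\eqref{eq:demands}.

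Put a ball of radius $0$ on each of the at most $k_2$ points of $R\setminus S'$, and then add $2r_2$ to all radii. The resulting balls cover $\B(R\cup S',2r_2)$. By~\eqref{eq:lift}, this set has at least $w(R\cup S')\ge m$ points.
\end{proof}

\subsection{Computing the list of clusterings}

Algorithm~\ref{alg:list} clusters greedily in order of a priority vector $y$. After each round, points that lost weight rise in priority and points that gained weight fall. The weighting $w$ itself never changes.

\begin{algorithm}[ht]
\caption{ClusteringList$(w,\rho)$}\label{alg:list}
$y\leftarrow 0\in\mathbb{Z}^X$\;
\For{$T=2n^3+1$ \textup{rounds}}{
  $U\leftarrow X$\;
  \While{$U\neq\emptyset$}{
    choose $v\in U$ with the largest $y(v)$\;
    set $\pi(u)=v$ for all $u\in U\cap\B(v,\rho)$, and remove these points from $U$\;
  }
  append $\pi$ to the list\;
  $y\leftarrow y+w-\pi_*w$\;
}
\end{algorithm}

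\begin{proof}[Proof of Lemma~\ref{lem:list}]
In each round, $\pi$ is a $\rho$-clustering with $y(\pi(u))\ge y(u)$ for all $u$. The increment $z=w-\pi_*w$ therefore satisfies
\begin{equation}\label{eq:obtuse}
\langle y,z\rangle=\sum_{u\in X}w(u)\bigl(y(u)-y(\pi(u))\bigr)\le0 .
\end{equation}
Since $w$ and $\pi_*w$ are nonnegative with sum at most $n$, the Euclidean norm obeys $\|z\|^2\le\|w\|^2+\|\pi_*w\|^2\le2n^2$. Thus $\|y+z\|^2\le\|y\|^2+2n^2$, and at the end $\|y\|^2\le2n^2T$. Suppose that some set $S$ has $\pi_*w(S)<w(S)$ in every round. By integrality $z(S)\ge1$ in every round, so at the end $y(S)\ge T$. Cauchy--Schwarz now gives
\[
T^2\le y(S)^2\le n\|y\|^2\le2n^3T,
\]
which contradicts $T=2n^3+1$.
\end{proof}

\subsection{Meeting two demands}

We cluster the two weightings at different scales, so that each ball of the solution can be replaced by a single point.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
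Using Lemma~\ref{lem:list} twice, guess a $2r$-clustering $\pi$ and a $4r$-clustering $\tau$ with $\pi_*a(S)\ge m_a$ and $\tau_*b(S)\ge m_b$. Let $L_a=\pi(X)$ and $L_b=\tau(X)$. As $L_b$ is $4r$-separated, each $v\in X$ has at most one point of $L_b$ within distance $2r$. Let $\sigma(v)$ be this point if it exists, and $\sigma(v)=v$ otherwise. Put
\[
a'=(\sigma\circ\pi)_*a,\qquad b'=\tau_*b,\qquad C^*=\sigma\bigl(S\cap(L_a\cup L_b)\bigr).
\]
A ball of radius $r$ that contains a point of $L_b$ is mapped entirely to that point by $\sigma$. Any other ball of radius $r$ contains at most one point of $L_a\cup L_b$, because $L_a$ is $2r$-separated. Hence $|C^*|\le k$. Moreover, $\sigma$ maps $S\cap L_a$ into $C^*$ and fixes every point of $L_b$, so
\[
a'(C^*)\ge\pi_*a(S\cap L_a)\ge m_a
\qquad\text{and}\qquad
b'(C^*)\ge\tau_*b(S\cap L_b)\ge m_b .
\]

The triple $(|C|,a'(C),b'(C))$ takes at most $(n+1)^3$ values over all $C\subseteq X$. Process the points one at a time, keeping one subset for each triple attainable so far and extending each kept subset by the next point. Since $C^*$ exists, this knapsack dynamic program finds a set $C$ with $|C|\le k$, $a'(C)\ge m_a$, and $b'(C)\ge m_b$. Neither $\sigma\circ\pi$ nor $\tau$ moves a point by more than $4r$, so by~\eqref{eq:lift} the set $\B(C,4r)$ meets both demands.
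\end{proof}

\section{Conclusion}

The three theorems of~\cite{JRSS} follow, with smaller constants, from greedy clustering, a quadratic potential, and a knapsack table. We have not tried to reduce the running time: for each candidate dilation, the algorithm solves $O(n^{10})$ knapsack problems. Lemma~\ref{lem:list} is also useful by itself. Taking the $k$ heaviest clusters of each $2r$-clustering in the list recovers the 2-approximation of~\cite{CGK,HPST} for $k$-Center with outliers, again without a linear program. Our argument stops at three radii because the prefix step needs a single weight by which to sort the clusters. It would be interesting to know whether every fixed number of radii admits an equally short proof.

\begin{thebibliography}{99}

\bibitem{AAKZ}
G.~Anegg, H.~Angelidakis, A.~Kurpisz, and R.~Zenklusen,
\emph{A technique for obtaining true approximations for $k$-center with covering constraints},
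in IPCO, 2020.

\bibitem{AVZ}
G.~Anegg, L.~Vargas Koch, and R.~Zenklusen,
\emph{Techniques for generalized colorful $k$-center problems},
arXiv:2207.02609, 2022.

\bibitem{BP}
J.~Blauth and S.~Pr\"u{\ss}ner,
\emph{Nearly optimal dilation for non-uniform $k$-center with constant-factor budget violation},
arXiv:2611.17100, 2026.

\bibitem{CGK}
D.~Chakrabarty, P.~Goyal, and R.~Krishnaswamy,
\emph{The non-uniform $k$-center problem},
ACM Trans. Algorithms, 16 (2020), article 46.

\bibitem{CN19}
D.~Chakrabarty and M.~Negahbani,
\emph{Generalized center problems with outliers},
arXiv:1805.02217, 2018.

\bibitem{CN21}
D.~Chakrabarty and M.~Negahbani,
\emph{Robust $k$-center with two types of radii},
in IPCO, 2021. arXiv:2102.11435.

\bibitem{HPST}
D.~G. Harris, T.~Pensyl, A.~Srinivasan, and K.~Trinh,
\emph{A lottery model for center-type problems with outliers},
arXiv:1710.00287, 2017.

\bibitem{HS}
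D.~S. Hochbaum and D.~B. Shmoys,
\emph{A best possible heuristic for the $k$-center problem},
Math. Oper. Res., 10 (1985), pp.~180--184.

\bibitem{ILP}
Inamdar, Lochet, and Panolan, 2026, as cited in \cite[Section~1.3]{BP}.

\bibitem{IV}
T.~Inamdar and K.~Varadarajan,
\emph{Non-uniform $k$-center and greedy clustering},
in SWAT, 2022. arXiv:2111.06362.

\bibitem{JRSS}
X.~Jia, L.~Rohwedder, K.~Sheth, and O.~Svensson,
\emph{Towards non-uniform $k$-center with constant types of radii},
in SOSA, 2022. arXiv:2110.02688.

\bibitem{JSS}
X.~Jia, K.~Sheth, and O.~Svensson,
\emph{Fair colorful $k$-center clustering},
in IPCO, 2020.

\bibitem{Nov}
A.~B.~J. Novikoff,
\emph{On convergence proofs on perceptrons},
in Proc. Symposium on the Mathematical Theory of Automata, 1962, pp.~615--622.

\end{thebibliography}
\end{document}
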